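\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\lat}{\mathcal{L}}
\newcommand{\dom}{\mathcal{D}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\ii}{\sqrt{-1}\,}
\newcommand{\pdb}{\bar\partial}
\newcommand{\ch}{\operatorname{char}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\supp}{\operatorname{supp}}

\title{\bf Equivariant Holomorphic Morse Inequalities\\ from the Dolbeault Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
{\small {\bf Abstract.}
We give a short proof of Wu's equivariant holomorphic Morse inequalities for
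torus and non-Abelian group actions on compact K\"ahler manifolds, without
assuming the case of circle actions.
One exact sequence of complexes of smooth forms is used twice: first to cut the
manifold into the stable sets of a gradient flow, and then to replace each stable
set by a single point at infinity.
The only facts needed about the $\pdb$-equation are the Dolbeault lemma and the
vanishing of the cohomology of $\OO(-1)$ on the projective line.}
\end{quote}

\section{Introduction}

The fixed-point formula of Atiyah and Bott \cite{AB} computes the alternating sum
of the characters of the Dolbeault cohomology groups of an equivariant holomorphic
vector bundle.
It cannot detect a weight that cancels between two degrees.
For a circle acting on a compact K\"ahler manifold with isolated fixed points,
Witten \cite{W} found inequalities of Morse type that control each degree, and
Mathai and Wu \cite{MW} proved them with heat kernels.
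From this case Wu deduced the inequalities for tori \cite[Theorem~2.2]{Wu1} and for
compact connected groups \cite[Theorem~5.10]{Wu1}.
We prove these two theorems directly, in their full generality.

The existing proofs are of two kinds.
The analytic ones \cite{MW,WZ} deform the Laplacian and localize it by the
estimates of Bismut and Lebeau \cite{BL}; see \cite{J} for an extension to
singular spaces.
The other, also due to Wu \cite{Wu2}, is sheaf-theoretic.
It starts from the structure theorems of Carrell and Sommese \cite{CS} on the
Bia\l ynicki-Birula decomposition and constructs spectral sequences from flabby
resolutions.
Both \cite{WZ} and \cite{Wu2} allow non-isolated fixed points, which we do not
consider.

The closest earlier work is \cite{Wu2}, and two of its ideas are used here:
filtering by compact supports in open unions of cells \cite[\S3.1]{Wu2}, and
spreading a linear chart along a cell by the flow \cite[\S2.1]{Wu2}.
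The simplification has two parts.
First, we work with quotients of spaces of smooth forms, which are defined for any
locally closed set.
An elementary lemma on the flow then replaces the structure theorems, and no
flabby resolution or spectral sequence appears.
Second, the contribution of a cell needs no further tool, such as a duality
theorem or a K\"unneth formula.
We compactify each coordinate of the cell to $\PP^1$ and extend the bundle by
$\OO(-1)$.
The exact sequence that cuts the manifold into cells then moves that coordinate to
$\infty$, at the cost of one degree.
What remains is a point, and the term of a fixed point in the inequalities is the
character of the power series there.
In one variable, the description of compactly supported cohomology by germs at
$\infty$ is well known; see for example \cite[Example~2.1]{Ma}.

Section 2 states the inequalities for a torus and contains their complete proof.
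Section 3 isolates the one use of the K\"ahler form.
In section 4 we pass to non-Abelian groups.
The regrouping of terms there follows \cite{Wu1}, but an identity for the moment
map replaces the study of isotropy groups in the complexified group.

Throughout, $(M,\omega)$ is a compact K\"ahler manifold of complex dimension $n$,
with complex structure $J$ and metric $\omega(\cdot,J\cdot)$.
A compact connected Lie group acts holomorphically on $M$ and on a holomorphic
vector bundle $E$ over $M$.
It acts on sections by $\sigma\mapsto g\circ\sigma\circ g^{-1}$, likewise on
forms, and hence on $H^k=H^k(M,\OO(E))$.
The action is Hamiltonian: there is a map $\mu$ from $M$ to the dual of the Lie
algebra with $i_{V_x}\omega=d\langle\mu,x\rangle$, where $V_x$ is the vector field
generated by $x$.
By averaging, we take $\mu$ to be equivariant.

\section{The inequalities for torus actions}

Let the group be a torus $T$.
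Put $\ft=\ii\Lie(T)$, and let $\lat^*\subset\ft^*$ be the weight lattice.
The character $e^\xi$ ($\xi\in\lat^*$) takes the value
$e^{\ii\langle\xi,\theta\rangle}$ at $\exp(\ii\theta)$.

\begin{defn}
A {\em formal character} is a possibly infinite sum
$\sum_{\xi\in\lat^*}q_\xi e^\xi$ with integer coefficients.
The symbol $e^\eta/(1-e^\xi)$ stands for $\sum_{m\ge0}e^{\eta+m\xi}$.
For a polynomial $Q(t)$ whose coefficients are formal characters, $Q(t)\ge0$ means
that the coefficient of every $t^ke^\xi$ is non-negative.
\end{defn}

Suppose that the fixed-point set $F$ is finite.
The weights $\lambda^p_1,\dots,\lambda^p_n$ of $T_pM$ ($p\in F$), called the
isotropy weights, are then non-zero.
An {\em action chamber} is a component $C$ of the complement in $\ft$ of all their
kernels.
Each isotropy weight lies in $C^*=\{\xi\mid\langle\xi,C\rangle>0\}$ or in $-C^*$.
Let $n^{p,C}$ be the number of $k$ with $\lambda^p_k\in-C^*$.

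\begin{thm}[{\cite[Theorem~2.2]{Wu1}}]\label{TORUS}
For every action chamber $C$ there is $Q^C(t)\ge0$ such that
\begin{equation}\label{strong}
\sum_{p\in F}t^{n^{p,C}}\ch(E_p)
\prod_{\lambda^p_k\in C^*}\frac1{1-e^{-\lambda^p_k}}
\prod_{\lambda^p_k\in-C^*}\frac{e^{\lambda^p_k}}{1-e^{\lambda^p_k}}
=\sum_{k=0}^nt^k\ch(H^k)+(1+t)Q^C(t).
\end{equation}
\end{thm}

\begin{rmk}
1. All the geometric series in (\ref{strong}) advance in directions that are
negative on $C$, so each $e^\xi$ occurs only finitely often on the left.\\
2. In \cite{Wu1} the hypothesis is that $T$ preserves $\omega$ and that
$F\ne\emptyset$.
As noted there, the action is then Hamiltonian by Frankel's theorem \cite{Fr}: a
torus action by holomorphic isometries on a connected compact K\"ahler manifold
has a moment map if it has a fixed point.\\
3. The case $T=S^1$ is the theorem of \cite{W,MW}, and $t=-1$ gives the
Atiyah--Bott formula. Neither is used below.
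\end{rmk}

For the next definition, $E$ may be a holomorphic vector bundle over any complex
manifold $X$.
For $U\subset X$ open, let $\Omega_c(U)$ be the $\pdb$-complex of smooth
$E$-valued $(0,*)$-forms with compact support in $U$.

\begin{defn}
If $Z$ is a closed subset of an open set $U\subset X$, put
$A(Z)=\Omega_c(U)/\Omega_c(U\setminus Z)$.
\end{defn}

Thus two forms are identified when they agree near $Z$.
A smaller open neighborhood $U'$ of $Z$ gives the same quotient, because a form
$\alpha$ can be multiplied by a function with compact support in $U'$ that equals
$1$ near the compact set $Z\cap\supp\alpha$.
So $A(Z)$ depends only on the locally closed set $Z$.
For example, $A(M)$ is the Dolbeault complex of $M$, and $A(\{x\})$ is the complex
of germs at $x$.
If $Y$ is closed in $Z$, the inclusions
$\Omega_c(U\setminus Z)\subset\Omega_c(U\setminus Y)\subset\Omega_c(U)$ give the
exact sequence
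\begin{equation}\label{exact}
0\to A(Z\setminus Y)\to A(Z)\to A(Y)\to0.
\end{equation}
This is the usual sequence of a closed subset \cite[\S II.4.10]{G}, written with
forms.

Suppose that $T$ acts on $(X,E)$ and preserves $Y$ and $Z$.
We can take $U$ invariant, for instance $U=X\setminus(\overline Z\setminus Z)$.
Then $\Pi_\xi\alpha=\int_Te^{-\xi}(g)\,g\cdot\alpha\,dg$ defines an idempotent
chain map on each term of (\ref{exact}), commuting with the arrows.
We denote its image in $A(Z)$ by $A(Z)_\xi$.
The images again form an exact sequence, and $H^k(A(Z)_\xi)=\Pi_\xi H^k(A(Z))$.
Put
\[
P_\xi(Z)=\sum_kt^k\dim H^k(A(Z)_\xi).
\]
By the long exact sequence, if $P_\xi(Z\setminus Y)$ and $P_\xi(Y)$ have finite
coefficients, then so does $P_\xi(Z)$, and
\begin{equation}\label{add}
P_\xi(Z\setminus Y)+P_\xi(Y)=P_\xi(Z)+(1+t)\sum_{k\ge0}r_kt^k,
\end{equation}
where $r_k\ge0$ is the rank of the connecting map
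$H^k(A(Y)_\xi)\to H^{k+1}(A(Z\setminus Y)_\xi)$.

We first apply (\ref{exact}) to the {\em linear model} at $p\in F$, which is the
bundle $T_pM\times E_p$ over $T_pM$.
Write $q=n^{p,C}$ and $\lambda_k=\lambda^p_k$.
Identify $T_pM$ with $\CC^n$ by a basis of weight vectors, ordered so that
$\lambda_1,\dots,\lambda_q\in-C^*$.

\begin{lemma}\label{MODEL}
In the linear model, $\sum_\xi P_\xi(\CC^q\times\{0\})\,e^\xi$ is the term of $p$
on the left side of {\em(\ref{strong})}.
\end{lemma}

\begin{proof}
Embed $\CC^n$ in $X=(\PP^1)^q\times\CC^{n-q}$.
Extend the bundle equivariantly by taking as its local holomorphic sections the
$E_p$-valued holomorphic functions that vanish on the divisors $z_k=\infty$
($k\le q$).
This is the tensor product of $E_p$ with the pull-backs of $\OO(-1)$ from the $q$
projective lines.

Write $X=\PP^1\times X'$, using any one of these lines.
We claim that $A(\PP^1\times Y)$ is acyclic for every locally closed $Y\subset X'$.
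Since $H^0(\PP^1,\OO(-1))=H^1(\PP^1,\OO(-1))=0$, the map
\[
\pdb\colon\Omega^{0,0}(\PP^1,\OO(-1))\to\Omega^{0,1}(\PP^1,\OO(-1))
\]
is bijective.
Its inverse, the Cauchy transform, is continuous in the $C^\infty$ topology by the
open mapping theorem.
So it takes smooth families to smooth families, without enlarging their support in
the parameter.
For $U\subset X'$ open, splitting forms by their degree along $\PP^1$ exhibits
$\Omega_c(\PP^1\times U)$, up to a shift, as the mapping cone of $\pdb$ along
$\PP^1$.
We have just seen that this map is bijective, so $\Omega_c(\PP^1\times U)$ is
acyclic.
The claim follows because $A(\PP^1\times Y)$ is the quotient of two such complexes.

Now let $Y_r=\{\infty\}^r\times\CC^{q-r}\times\{0\}$ for $0\le r\le q$.
The disjoint union $Y_{r-1}\cup Y_r$ has a full factor $\PP^1$ in the $r$-th
place, and $Y_r$ is closed in it.
By the claim and (\ref{exact}), $H^{k+1}(A(Y_{r-1})_\xi)\cong H^k(A(Y_r)_\xi)$ for
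all integers $k$.
Hence $P_\xi(Y_0)=t^qP_\xi(Y_q)$.

But $Y_q$ is a point.
By the Dolbeault lemma (a $\pdb$-closed germ of positive degree is $\pdb$-exact),
the cohomology of $A(Y_q)$ lies in degree $0$ and consists of the germs of
holomorphic sections.
These are the convergent series
\[
\sum_mz_1^{m_1}\cdots z_n^{m_n}\,v_m,\qquad v_m\in E_p,\qquad
m_1,\dots,m_q\le-1,\qquad m_{q+1},\dots,m_n\ge0.
\]
If $v\in E_p$ has weight $\eta$, then $z^mv$ has weight $\eta-\sum_km_k\lambda_k$,
and $\Pi_\xi$ retains the finitely many terms of weight $\xi$.
Therefore
\[
\sum_\xi P_\xi(Y_0)\,e^\xi=t^q\ch(E_p)
\prod_{k\le q}\frac{e^{\lambda_k}}{1-e^{\lambda_k}}
\prod_{k>q}\frac1{1-e^{-\lambda_k}}.\qedhere
\]
\end{proof}

We return to $M$.
Since $C$ is open, we can choose $\theta\in C$ so that $\ii\theta$ generates a
dense subgroup of $T$.
Its vector field $V$ vanishes exactly on $F$.
Let $\varphi_s$ be the flow of $-JV$; it is holomorphic and commutes with $T$.
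The same construction on the total space of $E$ lifts $\varphi_s$ to holomorphic
bundle automorphisms commuting with $T$.
(The lift exists for all $s$, since over each orbit it solves a linear
differential equation.)
The function $h=-\langle\mu,\ii\theta\rangle$ satisfies
$dh(-JV)=\omega(V,JV)=|V|^2$, so
\begin{equation}\label{increase}
\text{$h$ is strictly increasing along every orbit of $\varphi_s$ outside $F$.}
\end{equation}
The set of limit points of an orbit as $s\to+\infty$ is non-empty, connected and
flow-invariant, and $h$ is constant on it.
By (\ref{increase}) it is a single point of $F$.
Thus $M$ is the disjoint union of the $T$-invariant sets
\[
Z_p=\{x\in M\mid\varphi_s(x)\to p\text{ as }s\to+\infty\},\qquad p\in F.
\]

Near $p$, the action is linearized by the classical averaging argument of
H.~Cartan and Bochner.
On an invariant neighborhood of $p$, take a holomorphic map $u$ to $T_pM$ with
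$u(p)=0$ and $du_p=\mathrm{id}$, and a holomorphic, fiberwise linear map $\tau$
from $E$ to $E_p$ that is the identity on $E_p$.
The averages $\int_Tg^{-1}ug\,dg$ and $\int_Tg^{-1}\tau g\,dg$ have the same
properties and are equivariant.
So they identify $(M,E)$ near $p$ with the linear model near $0$.
In this chart $\varphi_s$ has the same generator, on the base and on the bundle,
as the corresponding flow $\varphi^0_s$ of the linear model.
The latter multiplies $z_k$ by $e^{s\langle\lambda_k,\theta\rangle}$, so it
contracts $z'=(z_1,\dots,z_q)$ and expands $z''=(z_{q+1},\dots,z_n)$.

\begin{lemma}\label{CELLS}
Number the fixed points so that $h(p_1)\ge\dots\ge h(p_N)$. Then\\
1. each $U_j=Z_{p_1}\cup\dots\cup Z_{p_j}$ is open, and hence
$Z_{p_j}=U_j\setminus U_{j-1}$ is closed in $U_j$;\\
2. for each $p\in F$, the complex $A(Z_p)_\xi$ is isomorphic to the complex
$A(\CC^q\times\{0\})_\xi$ of the linear model at $p$.
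\end{lemma}

\begin{proof}
1. Let $\|\cdot\|$ be the maximum norm, and rescale the coordinates at $p$ so that
the chart contains $\{\|z\|\le1\}$.
The points with $z'=0$ and $\|z''\|=1$ tend to $p$ as $s\to-\infty$, so $h>h(p)$
on this compact set.
Hence $h>h(p)$ on $\Sigma=\{\|z'\|<\epsilon,\ \|z''\|=1\}$ for some
$\epsilon\in(0,1)$.
Let $B_p=\{\|z'\|<\epsilon,\ \|z''\|<1\}$.
A point of $B_p$ with $z''=0$ stays in $B_p$ for $s\ge0$ and tends to $p$.
Any other point of $B_p$ flows within the chart to $\Sigma$, so it belongs to some
$Z_{p'}$ with $h(p')>h(p)$.
It follows that $U_j$ contains $B_{p_1},\dots,B_{p_j}$.
Since $U_j$ is flow-invariant and each of its orbits enters one of these sets, it
is the union of their translates under the flow.
So it is open.

2. Write $B=B_p$ and $D=B\cap\{z''=0\}$.
We have just seen that $D=B\cap Z_p$.
So the sets $D_s=\varphi_{-s}(D)$ ($s\ge0$) are open in $Z_p$, increase with $s$,
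and exhaust $Z_p$.
Every compact subset of $Z_p$ lies in one of them, so by (\ref{exact}) the complex
$A(Z_p)$ is the increasing union of its subcomplexes $A(D_s)$.
In the same way, $A(\CC^q\times\{0\})$ is the increasing union of the $A(D^0_s)$,
where $D^0_s=\varphi^0_{-s}(D)$.

The equivariant biholomorphism
$\psi_s=\varphi_{-s}\circ\varphi^0_s\colon\varphi^0_{-s}(B)\to\varphi_{-s}(B)$,
with its lift to the bundles, induces an isomorphism $A(D^0_s)\cong A(D_s)$
commuting with $\Pi_\xi$.
For $r\ge0$, the maps $\varphi_r$ and $\varphi^0_r$ and their lifts agree near
each point of $D$, because the forward orbit of that point stays in $B$.
Hence $\psi_{s+r}=\psi_s$ near $D^0_s$.
The isomorphisms are therefore compatible with the inclusions, and they pass to
the unions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TORUS}]
By Lemmas~\ref{MODEL} and~\ref{CELLS}, each $P_\xi(Z_p)$ has finite coefficients,
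and $\sum_pP_\xi(Z_p)$ is the coefficient of $e^\xi$ on the left side of
(\ref{strong}).
Apply (\ref{add}) with $Z=U_j$ and $Y=Z_{p_j}$ for $j=1,\dots,N$ in turn, and add
the results.
Since $U_0=\emptyset$ and $U_N=M$, we get
\[
\sum_{p\in F}P_\xi(Z_p)=P_\xi(M)+(1+t)Q_\xi(t),
\]
where $Q_\xi(t)$ has non-negative integer coefficients and degree less than $n$.
As $P_\xi(M)$ is the coefficient of $e^\xi$ in $\sum_kt^k\ch(H^k)$, this is
(\ref{strong}) with $Q^C(t)=\sum_\xi Q_\xi(t)e^\xi$.
\end{proof}

\section{Role of the K\"ahler condition}

The form $\omega$ entered section 2 only through (\ref{increase}).
The same proof therefore gives the following statement.

\begin{prop}
Let $T$ act holomorphically on a holomorphic vector bundle over a compact complex
manifold, with finitely many fixed points in the manifold.
Choose $\theta\in C$ and define $\varphi_s$ as in section~2.
If some continuous function $h$ satisfies {\em(\ref{increase})}, then
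{\em(\ref{strong})} holds for $C$.
\end{prop}

Some hypothesis of this kind is needed, since (\ref{strong}) fails on a
non-K\"ahler toric threefold \cite[\S4]{Wu1}.
The observation that an ordering of the fixed points can replace the K\"ahler
condition is due to Wu \cite{Wu2}.

\section{The inequalities for non-Abelian group actions}

Let the group be a compact connected Lie group $G$, and suppose that a maximal
torus $T$ has a finite fixed-point set $F$.
Fix a set $\Delta^+$ of positive roots, with half-sum $\rho$, open Weyl chamber
$\ft^+$ and set of dominant weights $\dom$.
Let $W$ be the Weyl group, and put $d=\prod_{\alpha\in\Delta^+}(1-e^{-\alpha})$.
We recall that $d=\det w\;e^{w\rho-\rho}\,w(d)$ for $w\in W$.
Weyl's formula for the irreducible representation $R^G_\Lambda$ of highest weight
$\Lambda\in\dom$ is the identity of rational functions
\begin{equation}\label{weyl}
\ch(R^G_\Lambda)=\sum_{w\in W}w\Bigl(\frac{e^\Lambda}{d}\Bigr)
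=\frac1d\sum_{w\in W}\det w\;e^{w(\Lambda+\rho)-\rho}.
\end{equation}

The group $W$ acts on $F$, and $w$ carries the weights of $T_pM$ and $E_p$ to
those of $T_{wp}M$ and $E_{wp}$.
For $p\in F$, let $H_p\supset T$ be the identity component of the stabilizer of
$p$ in $G$.

\begin{lemma}\label{POINT}
Every orbit $S\in F/W$ contains a point $p$ such that each $\alpha\in\Delta^+$ is
a root of $H_p$ or an isotropy weight at $p$.
\end{lemma}

\begin{proof}
Let $\alpha^\vee\in\ft$ denote the coroot of $\alpha$.
Since $\mu$ is equivariant, we can choose $p\in S$ with
$\langle\mu(p),\ii\alpha^\vee\rangle\ge0$ for all $\alpha\in\Delta^+$.
Given $\alpha\in\Delta^+$, take $x,y\in\Lie(G)$ such that $x\pm\ii y$ are root
vectors for $\pm\alpha$ and $[x,y]=-\ii\alpha^\vee$.
The vectors $v_\pm=V_x(p)\pm JV_y(p)$ transform under $T$ with weights
$\pm\alpha$, and
\[
|v_+|^2-|v_-|^2=-4\,\omega_p(V_x,V_y)=-4\langle\mu(p),[x,y]\rangle
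=4\langle\mu(p),\ii\alpha^\vee\rangle\ge0.
\]
If $\alpha$ is not an isotropy weight at $p$, then $v_+=0$, and hence $v_-=0$.
So $x,y\in\Lie(H_p)$, and $\alpha$ is a root of $H_p$.
\end{proof}

For each $S$, fix any point $p_S$ with this property.
Let $\Delta^+_S\subset\Delta^+$ be the set of positive roots of $H_{p_S}$, and put
$d_S=\prod_{\alpha\in\Delta^+_S}(1-e^{-\alpha})$.
Let $\lambda^S_k$ be the isotropy weights at $p_S$ that remain after one copy of
each root in $\Delta^+\setminus\Delta^+_S$ is removed.
For $w\in W$ and an action chamber $C$, put
\begin{gather*}
l_S(w)=\#\{\alpha\in\Delta^+\setminus\Delta^+_S\mid w\alpha\notin\Delta^+\},
\qquad{\det}_Sw=(-1)^{l_S(w)}\det w,\\
n^C_S(w)=\#\{k\mid w\lambda^S_k\in-C^*\}.
\end{gather*}
The stabilizer $W_S$ of $p_S$ in $W$ (written $W_U$ in \cite{Wu1}) contains the
Weyl group of $H_{p_S}$.
So we may fix a set $\dom_S$ of representatives for $\lat^*/W_S$ consisting of
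weights that are dominant for $H_{p_S}$.

\begin{lemma}\label{FIBER}
There are rational numbers $m^S_\Lambda$, almost all zero, such that
\begin{equation}\label{fiber}
\ch(E_{p_S})=\sum_{\Lambda\in\dom_S}m^S_\Lambda
\sum_{w\in W_S}w\Bigl(\frac{e^\Lambda}{d_S}\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Write $H=H_{p_S}$, and let $W_H$ be its Weyl group.
The character $\ch(E_{p_S})$ is a sum of irreducible characters $\chi_\lambda$ of
$H$.
It is $W_S$-invariant, so we may replace each $\chi_\lambda$ by its average over
$W_S$.
An element $w\in W_S$ is represented by an element of $G$ that normalizes $H$, so
$w\chi_\lambda$ is the irreducible character of $H$ with extremal weight
$w\lambda$.
Choosing $w$ with $w\lambda=\Lambda\in\dom_S$, we see that $\chi_\lambda$ and
$\chi_\Lambda$ have the same average.
By (\ref{weyl}) for $H$, this average is
$\frac{|W_H|}{|W_S|}\sum_{w\in W_S}w(e^\Lambda/d_S)$.
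\end{proof}

\begin{thm}[{\cite[Theorem~5.10]{Wu1}}]\label{NONAB}
Let $m^k_\Lambda$ be the multiplicity of $R^G_\Lambda$ in $H^k$, and let
$m^S_\Lambda$ be as in {\em(\ref{fiber})}.
For every action chamber $C$ that meets $\ft^+$ there is $Q^C(t)\ge0$ such that
\begin{multline}\label{nonab}
\sum_{S\in F/W}\sum_{w\in W}{\det}_Sw\;t^{l_S(w)+n^C_S(w)}
\sum_{\Lambda\in\dom_S}m^S_\Lambda\,e^{w(\Lambda+\rho)-\rho}
\prod_{w\lambda^S_k\in C^*}\frac1{1-e^{-w\lambda^S_k}}
\prod_{w\lambda^S_k\in-C^*}\frac{e^{w\lambda^S_k}}{1-e^{w\lambda^S_k}}\\
=\sum_{k=0}^nt^k\sum_{w\in W}\det w\sum_{\Lambda\in\dom}m^k_\Lambda\,
e^{w(\Lambda+\rho)-\rho}+(1+t)Q^C(t)\prod_{\alpha\in\Delta^+}(1-e^{-\alpha}).
\end{multline}
\end{thm}

\begin{proof}
Multiply (\ref{strong}) by the finite sum $d$.
By (\ref{weyl}), its right side becomes that of (\ref{nonab}).
For an isotropy weight $\lambda$, put $f(\lambda)=\sum_{m\ge0}e^{-m\lambda}$ if
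$\lambda\in C^*$, and $f(\lambda)=t\sum_{m\ge1}e^{m\lambda}$ if $\lambda\in-C^*$.
Then $(1-e^{-\lambda})f(\lambda)$ equals $1$ in the first case and $-t$ in the
second, and the term of $p$ in (\ref{strong}) is $\ch(E_p)\prod_kf(\lambda^p_k)$.

Let $p\in S$.
The elements $w$ with $wp_S=p$ form a left coset of $W_S$.
So (\ref{fiber}) and the relation $d=\det w\;e^{w\rho-\rho}\,w(d)$ give the
identity of finite sums
\[
d\,\ch(E_p)=\sum_{w:\,wp_S=p}\det w\sum_{\Lambda\in\dom_S}m^S_\Lambda\,
e^{w(\Lambda+\rho)-\rho}
\prod_{\alpha\in\Delta^+\setminus\Delta^+_S}(1-e^{-w\alpha}).
\]
For each such $w$, the isotropy weights at $p$ are the $w\lambda^S_k$ together
with the roots $w\alpha$, $\alpha\in\Delta^+\setminus\Delta^+_S$.
Since $C$ meets $\ft^+$, such a root lies in $-C^*$ exactly when it is negative.
Hence
\[
d\,\ch(E_p)\prod_kf(\lambda^p_k)=\sum_{w:\,wp_S=p}\det w\,(-t)^{l_S(w)}
\sum_{\Lambda\in\dom_S}m^S_\Lambda\,e^{w(\Lambda+\rho)-\rho}
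\prod_kf(w\lambda^S_k).
\]
Summing over $p\in S$ and $S\in F/W$ gives the left side of (\ref{nonab}).
\end{proof}

\end{document}
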